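# Anonymous Pricing of Many Goods with Correlated Values

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller has $m$ goods, each in supply at least $k$, and faces independent, heterogeneous agents whose values are correlated across goods. Without further assumptions, simple mechanisms guarantee no positive fraction of the optimal revenue. We introduce a multi-dimensional form of quasi-regularity under which they guarantee a fraction independent of $m$. For additive agents in large markets, anonymous item prices are a $(\rho+O(1/\sqrt k))$-approximation, where $\rho\approx3.146$ solves $\rho-\ln\rho=2$, and $\rho$ is tight. Under the Caplin–Nalebuff condition on types, the ratio is at most $4$ for XOS valuations. For arbitrary valuations it tends to the tight value $2$ once $k\gg\log m$. In all three settings, adding personalized entry fees gives a constant approximation in every market, large or not.

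**Keywords:** anonymous pricing, multi-dimensional screening, correlated values, large markets, approximation

**JEL:** D42, D44, D47, D82

## 1 Introduction

With a single good, the cost of charging everyone the same price is well understood. For one unit and regular agents, the optimal auction earns at most about $2.62$ times as much as an anonymous price (Alaei et al., 2019; Jin et al., 2019). With $k$ units the gap grows to $\Theta(\log k)$ (Jin et al., 2022). Jin and Li (2026a) show that it falls to $2+O(1/\sqrt k)$ when every agent is small relative to the market.

The retailers and platforms that motivate these results sell many goods. Such a seller can screen customers with bundles and lotteries, as well as personalize their offers. Here the theory is far more pessimistic. With one agent and two correlated goods, the optimal revenue can be infinite while item pricing and bundling earn finite amounts (Hart and Nisan, 2019; see also Briest et al., 2010). Most positive results therefore assume that an agent's values are independent across goods, or nearly so. Yet income alone makes a customer's values move together.

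We show that regularity of the joint distribution can replace independence. In a large market, personalization, bundling and lotteries together then improve on a single price list by only a constant factor. The following illustration shows what screening can still achieve, and where the new constant comes from.

**Example 1.** A population of small agents has aggregate demand $1/t$ for a good at price $t$, so every price earns $1$. An agent with value $t\in[1,\rho]$ also likes an accessory, which is worth $\rho-t$ to her and nothing to agents with higher values. By charging $\rho$ for the good and including one accessory for free, the seller earns $\rho$. The accessories given away are worth only $\int_1^\rho(\rho-t)t^{-2}\,dt=\rho-1-\ln\rho=1$.

Appendix A.1 chains such populations together to obtain a gap of $\rho$. Our upper bound shows that, for additive agents in large markets with large supply, no mechanism gains more.

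### 1.1 Results and Techniques

We call a random vector *quasi-regular* if multiplying it by $s\ge1$ multiplies the odds of every increasing event by at least $s$. In one dimension this is the condition of Feng and Jin (2025), which Jin and Li (2026a) use. The class contains independent regular values and is closed under nonnegative linear maps.

It also contains the $(-1)$-concave distributions used by Caplin and Nalebuff (1991). These include all log-concave distributions on the orthant, and multivariate Pareto and Student distributions with tail index at least $1$. Correlation can be arbitrarily strong, and means can be infinite.

**Main Theorem.** *The optimal Bayesian incentive compatible revenue is approximated within the following factors.*

| Valuations | Types | Supply | Anonymous item prices, large markets | With entry fees, all markets |
|---|---|---|---|---|
| additive | quasi-regular | any | $\rho+O(1/\sqrt k)$, always below $5$ | $16$ |
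| XOS | $(-1)$-concave | any | $4$ | $O(1)$ |
| arbitrary | $(-1)$-concave | $k\ge C\log(2m)$ | $2+O\big(\sqrt{\log(mk)/k}\big)$ | $O(1)$ |

*All constants are absolute. The leading terms $\rho$ and $2$ are tight.*

Both proofs charge the optimal mechanism for the inventory it uses. They then bound its remaining profit from each agent by her spending at the posted prices, plus a term that an entry fee can collect. That last term vanishes in large markets.

**Scaling the values.** For an additive agent, the part of her surplus that a menu does not leave to her is an increasing function of her values. Quasi-regularity says that its expectation grows quickly when the values are scaled up. Incentive compatibility says that it grows slowly when her payment is large. Comparing the two rates bounds the payment.

**Reduction to one-dimensional types.** For general valuations we use localization, a tool from convex geometry. It writes the type distribution as a mixture of regular distributions on line segments, each containing mostly low-surplus types. On each segment the screening problem is close to a single-parameter problem, to which Myerson's theory applies.

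### 1.2 Related Work

Jin and Li (2026a) introduced the large market assumption used here. For one good their constant is sharper than $\rho$, and our lower bound shows that it does not survive the passage to many goods. Bergemann et al. (2022) study uniform pricing across market segments, and Jin and Li (2026b) study short price lists for one good.

For independent goods, constant approximations are due to Chawla et al. (2010), Babaioff et al. (2020), Yao (2015), Rubinstein and Weinberg (2015), Chawla and Miller (2016), and Cai and Zhao (2017), among others. Our mechanisms with entry fees have the form used in the last two papers. Feldman et al. (2015) show that anonymous item prices approximate *welfare* for XOS agents.

Known guarantees under correlation cover linear combinations of independent values (Bateni et al., 2015), smoothed distributions (Psomas et al., 2019), and Markov random fields, where the loss grows with the strength of the dependence (Cai and Oikonomou, 2021; Livanos et al., 2024).

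The closest result is due to Huang (2026). For one additive agent with *independent* regular values, Huang proves that the optimal revenue is at most the expected minimum of two draws of the bundle value. Our Lemma 1 studies the same residual function. It extends that inequality to correlated values and to values net of item prices, which is what a market with many agents requires.

We also use the discounting argument attributed to Nisan (Chawla et al., 2007; Rubinstein and Weinberg, 2015), integrated over discounts as in Chawla et al. (2019). Our one-dimensional calculation is in the spirit of Wilson (1993) and Armstrong (1996). Localization originates with Lovász and Simonovits (1993).

## 2 Model

There are $m$ goods, and good $j$ has $k_j\ge1$ units. Let $k=\min_jk_j$ and $K=\sum_jk_j$. There are $n$ risk-neutral agents with quasilinear utility, each of whom wants at most one unit of each good. Agent $i$ has a private type $z_i\in\mathbb R_+^d$, drawn independently from a known distribution $F_i$.

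Her value for a bundle $S\subseteq[m]$ is $v_i(z_i,S)$. It is nondecreasing in $S$ and zero at $S=\emptyset$. It is nondecreasing, convex and homogeneous of degree one in $z_i$. This allows arbitrary substitutes and complements: index the coordinates of $z$ by nonempty bundles and take $v(z,S)=\max_{T\subseteq S}z_T$. We write $V_i=v_i(z_i,[m])$.

An agent is *XOS* if each $v_i(z,\cdot)$ is a maximum of nonnegative additive functions. Unit-demand agents are an example. She is *additive* if her type is a vector $v_i\in\mathbb R_+^m$ and she values $S$ at $\sum_{j\in S}v_{ij}$.

For a price vector $p$, let $p(S)=\sum_{j\in S}p_j$, and define the surplus and the value of the inventory by
$$u_i(z;p)=\max_S\,\{v_i(z,S)-p(S)\},\qquad B(p)=\sum_jk_jp_j .$$
Values and prices extend linearly to lotteries over bundles.

**Mechanisms.** Let $\mathrm{OPT}$ be the supremum of expected revenue over all feasible, Bayesian incentive compatible (IC) and interim individually rational (IR) mechanisms. These may be randomized and personalized. Such a mechanism gives agent $i$ an interim lottery $x_i(z_i)$ and payment $\pi_i(z_i)$. Feasibility implies, for all $p\ge0$,
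$$\sum_i\mathbb E\,p(x_i(z_i))\le B(p).\tag{1}$$

We compare $\mathrm{OPT}$ with two simple formats. In both, agents arrive in an arbitrary fixed order known to the seller, and an indifferent agent follows the seller's (possibly random) tie-breaking rule.

- **Anonymous pricing.** The seller posts one price per good, the same for all agents and all times. Each agent buys a favorite bundle among the goods in stock. The supremum revenue is $\mathrm{AP}$.
- **Anonymous pricing with entry fees.** In addition, an agent must pay a fee in order to buy anything. The fee may depend on her identity and on which goods are in stock. She decides after seeing her type, the prices and the stock. The supremum revenue is $\mathrm{APE}\ge\mathrm{AP}$.

**Regularity.** A set $\mathcal U\subseteq\mathbb R^d_+$ is an *upper set* if $z\in\mathcal U$ and $z'\ge z$ imply $z'\in\mathcal U$. Let
$$\psi_s(q)=\frac{sq}{1+(s-1)q}$$
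be the probability whose odds are $s$ times those of $q$.

**Definition 1 (Quasi-regularity).** A random vector $z\in\mathbb R_+^d$ is quasi-regular if
$$\Pr[sz\in\mathcal U]\ge\psi_s(\Pr[z\in\mathcal U])$$
for every Borel upper set $\mathcal U$ and every $s\ge1$.

For $d=1$ this says that $y(1-F(y))/F(y)$ is nonincreasing. That is the usual quasi-regularity condition, which every regular distribution satisfies (Feng and Jin, 2025).

**Definition 2 ($(-1)$-concavity).** A distribution $F$ on $\mathbb R^d_+$ is $(-1)$-concave if
$$\frac1{F((1-\lambda)A+\lambda A')}\le\frac{1-\lambda}{F(A)}+\frac{\lambda}{F(A')}$$
for all compact sets $A,A'$ of positive measure and all $\lambda\in(0,1)$.

By Borell (1975), this holds exactly when $F$ is a point mass, or has a density $f$ on a convex set of some dimension $d'\ge1$ with $f^{-1/(d'+1)}$ convex. In particular, the property survives conditioning on a convex set.

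**Proposition 1.**

1. *If $z$ and $z'$ are independent quasi-regular vectors, then $(z,z')$ is quasi-regular.*
2. *Let $T:\mathbb R^d_+\to\mathbb R_+^{d'}$ be Borel and nondecreasing, with $T(sz)\le sT(z)$ for $s\ge1$. If $z$ is quasi-regular, so is $T(z)$.*
3. *Every $(-1)$-concave distribution is quasi-regular.*

The proof is in Appendix A. Part 2 covers sums, maxima, minima, caps and nonnegative linear maps.

**Definition 3 (Large markets).** A market is $\epsilon$-large if the optimal revenue from any one agent alone is at most $\epsilon\cdot\mathrm{OPT}$.

As in Jin and Li (2026a), "large markets" refers to the limit $\epsilon\to0$ at fixed supply. Our upper bounds use only the following consequence, obtained by pricing the grand bundle:
$$\Pr[V_i\ge y]\le\epsilon\,\mathrm{OPT}/y\qquad\text{for all }y>0.\tag{2}$$

## 3 Approximation of Anonymous Pricing

Let $\rho\approx3.1462$ be the root of $\rho-\ln\rho=2$ with $\rho>1$. Let $\gamma_k=1-k^ke^{-k}/k!$. This sequence is increasing, with $\gamma_1=1-1/e$ and $\gamma_k\ge1-1/\sqrt{2\pi k}$.

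**Theorem 1.** *Suppose the agents are additive with quasi-regular value vectors.*

1. *In an $\epsilon$-large market, $(1-4\epsilon K)\,\mathrm{OPT}\le(\rho/\gamma_k)\,\mathrm{AP}$.*
2. *In every market, $\mathrm{OPT}\le16\,\mathrm{APE}$.*
3. *In every market, $\mathrm{OPT}\le O(\log 2K)\cdot\mathrm{AP}$.*
4. *For every $k_0$ and $\rho'<\rho$, there are supplies with $k\ge k_0$ such that, for every $\epsilon>0$, some $\epsilon$-large market with these supplies has $\mathrm{OPT}>\rho'\,\mathrm{AP}$.*

Part 3 matches the $\Omega(\log K)$ gap that already arises with one good.

**Theorem 2.** *Suppose the types are $(-1)$-concave. There is an absolute constant $C$ for which the following hold.*

1. *If the agents are XOS, then $\mathrm{OPT}\le C\cdot\mathrm{APE}$. If the market is also $\epsilon$-large with $\epsilon K\le1/C$, then*
$$\mathrm{OPT}\le\big(4+O((\epsilon K)^{1/4})\big)\,\mathrm{AP}.$$
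2. *If the valuations are arbitrary and $k\ge C\log(2m)$, then $\mathrm{OPT}\le C\cdot\mathrm{APE}$. If the market is also $\epsilon$-large with $\epsilon K\le1/C$, then*
$$\mathrm{OPT}\le\Big(2+O\big(\sqrt{\log(mk)/k}+(\epsilon K)^{1/4}\big)\Big)\,\mathrm{AP}.$$
*The leading constant $2$ cannot be improved.*

Sections 3.1 and 3.2 prove the upper bounds in Theorem 1. Sections 3.3 and 3.4 prove those in Theorem 2. The lower bounds are in Appendix A.1. We assume $\mathrm{OPT}>0$ throughout.

### 3.1 A Revenue Bound for Additive Agents

Fix prices $p\ge0$ and an agent with a quasi-regular value vector $v$. Let $\hat v=(v-p)^+$ be her vector of net values and $U=\sum_j\hat v_j$ her surplus. Let $U'$ be an independent copy of $U$.

A *menu* is a closed set of options $(x,\pi)\in[0,1]^m\times\mathbb R_+$ that contains $(0,0)$. An agent with values $\hat v$ picks an option maximizing $x\cdot\hat v-\pi$, breaking ties toward the highest price.

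**Lemma 1.** *On any menu, the expected payment of an agent with values $\hat v$ is at most*
$$R:=\sum_jp_j\Pr[v_j\ge p_j]+\mathbb E\min(U,U').$$

*Proof.* Suppose first that $v$ is bounded. Define
$$g(v)=\min_{(x,\pi)}\big\{(\mathbf 1-x)\cdot(v-p)^++\pi\big\},$$
where the minimum is over the menu. The agent's choice attains this minimum. The function $g$ is nondecreasing, and $0\le g(v)\le U$.

Fix $s>1$. Each set $\{g>y\}$ is an upper set, and $\psi_s(q)\ge sq-s(s-1)q^2$. Applying Definition 1 and integrating over $y$ gives
$$\mathbb E\,g(sv)\ge s\,\mathbb E\,g(v)-s(s-1)\int_0^\infty\Pr[U>y]^2\,dy.\tag{3}$$
The integral equals $\mathbb E\min(U,U')$.

For an upper bound, evaluate the minimum defining $g(sv)$ at the option $(x,\pi)$ chosen by $\hat v$. Since $(sv_j-p_j)^+\le s\hat v_j+(s-1)p_j\mathbf 1[sv_j>p_j]$, we get
$$g(sv)\le s\,g(v)-(s-1)\pi+(s-1)\sum_jp_j\mathbf 1[sv_j>p_j].\tag{4}$$
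Combining (3) and (4),
$$\mathbb E\,\pi\le\sum_jp_j\Pr[sv_j>p_j]+s\,\mathbb E\min(U,U').$$
Now let $s\downarrow1$.

For unbounded $v$, cap every coordinate at $H$. The capped vector is quasi-regular by Proposition 1, and capping does not increase $R$. Hence the expected payment on the event $\{\max_jv_j\le H\}$ is at most $R$. Let $H\to\infty$. ∎

Given a one-agent IC and IR mechanism, *its menu* is the closure of the set consisting of $(0,0)$ and all its options with nonnegative payment. Applying Lemma 1 to this menu with $p=0$ extends the theorem of Huang (2026) to correlated values.

**Corollary 1.** *The optimal revenue from one additive quasi-regular agent is at most $\mathbb E\min(V,V')$, where $V,V'$ are independent draws of her grand-bundle value. This is at most twice the optimal revenue from pricing the grand bundle.*

The second claim is the case $a=1$ of the identity
$$\int_0^\infty\min(a,r/y)^2\,dy=2ar.\tag{5}$$
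Since $V$ is quasi-regular, $\Pr[V>y]=O(1/y)$. Thus $R$ is finite.

We now return to the market. Write $U_i=\sum_j(v_{ij}-p_j)^+$, and define
$$d_j(y)=\sum_i\Pr[v_{ij}>y],\qquad D(p)=\sum_i\mathbb E\min(U_i,U_i').$$
Let $c_1=\rho/(\rho-1)<1.466$ and $c_2=c_1\ln\rho<1.681$. The definition of $\rho$ gives $c_1+c_2=\rho$.

**Proposition 2.** *For every $p\ge0$,*
$$\mathrm{OPT}\le c_1B(p)+c_2\Big(\sum_jp_jd_j(p_j)+D(p)\Big).$$

*Proof.* Fix one agent and her interim mechanism $(x(\cdot),\pi(\cdot))$. For $\sigma\in(0,1]$, let $G_\sigma(\hat v)$ be the maximum of $x\cdot\hat v-\sigma\pi$ over its menu.

This function is convex in $\sigma$. For almost every $\sigma$, its derivative is minus the undiscounted price of the chosen option. By Lemma 1, applied to the menu with prices multiplied by $\sigma$, that price has expectation at most $R/\sigma$. Integrating over $\sigma\in[1/\rho,1]$,
$$\mathbb E\big[G_{1/\rho}(\hat v)-G_1(\hat v)\big]\le R\ln\rho.\tag{6}$$

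We claim that every type $v$ satisfies
$$(1-1/\rho)\,\pi(v)\le p\cdot x(v)+G_{1/\rho}(\hat v)-G_1(\hat v).\tag{7}$$
If $\pi(v)<0$, this holds because the right side is nonnegative. Otherwise $(x(v),\pi(v))$ is on the menu, and $\hat v\ge v-p$ gives
$$G_{1/\rho}(\hat v)\ge x(v)\cdot v-p\cdot x(v)-\pi(v)/\rho.$$
Also, $\hat v\le v$, IC and IR give $G_1(\hat v)\le x(v)\cdot v-\pi(v)$. Subtracting proves (7).

Take expectations in (7), use (6), and sum over agents using (1). This gives the proposition with $\sum_i\Pr[v_{ij}\ge p_j]$ in place of $d_j(p_j)$. Apply that version at $p+\zeta\mathbf 1$ and let $\zeta\downarrow0$, noting that $D$ is nonincreasing. ∎

### 3.2 Upper Bounds for Additive Agents

For additive agents, item pricing separates across goods, so $\mathrm{AP}=\sum_j\mathrm{AP}_j$, where $\mathrm{AP}_j$ is the supremum revenue from good $j$. If $N$ is a sum of independent Bernoulli variables, then
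$$\mathbb E\min(N,k_j)\ge\gamma_{k_j}\min(\mathbb EN,k_j),\qquad\mathbb E\min(N,k_j)\ge k_j\big(1-e^{-\mathbb EN/k_j}\big).\tag{8}$$
The first bound is the correlation gap of Yan (2011). The second follows from $\min(N,k_j)\ge k_j(1-(1-1/k_j)^N)$.

For $\theta\in(0,1]$, let $p_j^\theta=\min\{y\ge0:d_j(y)\le\theta k_j\}$. At any lower price, expected demand exceeds $\theta k_j$.

*Proof of Theorem 1, part 1.* Take $p=p^1$. Prices just below $p$ and the first bound in (8) give
$$\sum_jp_jd_j(p_j)\le B(p)\le\mathrm{AP}/\gamma_k .$$
Let $a_i=\Pr[U_i>0]$, so that $\sum_ia_i\le\sum_jd_j(p_j)\le K$. By (2), $\Pr[U_i>y]\le\min(a_i,\epsilon\,\mathrm{OPT}/y)$. Hence (5) gives $D(p)\le2\epsilon K\,\mathrm{OPT}$. The claim follows from Proposition 2, since $c_1+c_2=\rho$ and $2c_2<4$. ∎

*Proof of Theorem 1, part 2.* Take $p=p^{1/5}$. The second bound in (8) gives $B(p)\le\mathrm{AP}/(1-e^{-1/5})\le5.52\,\mathrm{AP}$.

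Post the prices $p$, and let agents buy only goods with positive net value. Whatever the fees, Markov's inequality shows that each good sells out with probability at most $1/5$.

Fix an agent and let $A$ be the set of goods in stock when she arrives. It is independent of her type. Write $U_A=\sum_{j\in A}\hat v_j$, and define $U'_A$ from an independent copy of her type. Given $A$, the random fee $U_A'$ collects
$$\mathbb E\big[U_A'\mathbf 1[U_A\ge U_A']\big]\ge\tfrac12\,\mathbb E\min(U_A,U_A'),$$
so some deterministic fee collects as much. When $\min(U,U')>0$,
$$\min(U_A,U'_A)\ge\min(U,U')\Big(\frac{U_A}U+\frac{U'_A}{U'}-1\Big).$$
For fixed types, each ratio has expectation at least $4/5$ over $A$. The fees therefore collect at least $\frac3{10}D(p)$ in total. Proposition 2 yields
$$\mathrm{OPT}\le\Big(5.52\,\big(c_1+\tfrac{c_2}5\big)+\tfrac{10}3c_2\Big)\mathrm{APE}\le16\,\mathrm{APE}.\qquad∎$$

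*Proof of Theorem 1, part 3.* Normalize $\mathrm{AP}=1$ and take $p_j=\max(p_j^1,1/K)$. Then $\sum_jp_jd_j(p_j)\le B(p)\le1+1/\gamma_1$. For $y\ge p_j$, (8) gives $d_j(y)\le\mathrm{AP}_j/(\gamma_1y)$.

Split $D(p)=\int_0^\infty\sum_i\Pr[U_i>y]^2\,dy$ at $y=K^2$. The lower part is at most
$$\sum_i\mathbb E\min(U_i,K^2)\le\sum_j\int_{p_j}^{p_j+K^2}d_j(y)\,dy\le\frac{\ln(1+K^3)}{\gamma_1}.$$
For the upper part, $\sum_i\Pr[U_i>y]\le\sum_jd_j(p_j+y/m)\le m/(\gamma_1y)$. Since $m\le K$, this part is at most $1/\gamma_1^2$. Proposition 2 completes the proof. ∎

### 3.3 Reduction to One-Dimensional Types

A *needle* is a $(-1)$-concave distribution supported on a line segment. It is either a point mass or has a density. In the second case, parametrize its support affinely by $t\in[0,1]$, in either direction, and let $Q(t)$ be the mass of $[t,1]$.

Applying Definition 2 to intervals of the form $[t,1]$ shows that $1/Q$ is convex on $[0,1)$. Since $Q(0)=1$,
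$$\frac{1-Q(\theta)}{Q(\theta)}\le\frac\theta t\cdot\frac{1-Q(t)}{Q(t)}\qquad\text{for }0\le\theta<t<1.\tag{9}$$
The virtual value $\phi(t)=t+Q(t)/Q'(t)$ is the zero of the tangent to $1/Q$ at $t$. It is therefore nondecreasing.

**Lemma 2 (Localization).** *Let $F$ be $(-1)$-concave and supported in a compact convex set $Z$. Let $f$ be continuous on $Z$ with $\int f\,dF\ge a$. Then $F$ is a mixture of needles $\nu$ in $Z$, each with $\int f\,d\nu\ge a$.*

*Proof.* Consider the $(-1)$-concave distributions on $Z$ that satisfy the constraint. Every extreme point of their weakly closed convex hull is a needle satisfying the constraint (Fradelizi and Guédon, 2004; see Bobkov and Melbourne, 2014, Section 3 and Theorem 3.1). The hull is compact and metrizable, so Choquet's theorem gives the mixture. ∎

We also use a standard property of an XOS valuation $w$ at prices $p$:

> **(X)** There are numbers $\alpha_j\ge0$ with $\sum_j\alpha_j\ge\max_S\{w(S)-p(S)\}$ such that every set $A$ contains a bundle with surplus at least $\sum_{j\in A}\alpha_j$.

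To see this, let $a\le w$ be an additive function that agrees with $w$ on a favorite bundle, and take $\alpha_j=(a_j-p_j)^+$.

In the next proposition, an infinite price represents a good that is out of stock.

**Proposition 3.** *Consider one agent with a $(-1)$-concave type $z$. Let $\eta\in(0,1]$, $\delta>0$ and $p\in(0,\infty)^m$ satisfy*
$$\Pr[u(z;\eta^2p)\ge\delta]<\eta/4.\tag{10}$$
*Let $P$ be a random price vector independent of $z$, with $P_j\in[p_j/(1+\eta),p_j]\cup\{\infty\}$. Assume one of the following:*

- *$P=p$ and $\beta=1$;*
- *the agent is XOS, and $\Pr[P_j<\infty]\ge\beta>0$ for all $j$.*

*Let $X$ be her expected spending at prices $P$, under any tie-breaking rule. Then every IC and IR mechanism $(x,\pi)$ for this agent satisfies*
$$\mathbb E\,\pi(z)^+\le(1+4\eta)\,\mathbb E\,p(x(z))+\frac{(1+\eta)^5}{\beta}X+\frac{14\,\delta}{\beta\eta}.\tag{11}$$

*Proof.* **Step 1: reduction to a needle.** Fix the mechanism and the tie-breaking rule. Then (11) is linear in the type distribution. We may assume that the distribution has compact support. Indeed, (10) still holds after conditioning on a large enough box, and (11) passes to the limit as the box grows.

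The set $\mathcal G=\{z:u(z;\eta^2p)\le\delta\}$ is closed and convex. By (10), there is a continuous $f\le\mathbf 1_{\mathcal G}$ with $\mathbb Ef(z)\ge1-\eta/4$. By Lemma 2, it suffices to prove (11) for a needle that gives $\mathcal G$ mass at least $1-\eta/4$.

For a point mass in $\mathcal G$, IR gives $\pi\le\delta+\eta^2p(x)$, which suffices. Any other needle has its median $z_0$ in $\mathcal G$, because $\mathcal G$ meets it in an interval of mass at least $3/4$. Split the needle at $z_0$ and condition on either half. We are left with a needle
$$z=(1-\tau)z_0+\tau z_1,\qquad\tau\in[0,1],$$
with $z_0\in\mathcal G$ and with mass at most $\eta/2$ outside $\mathcal G$.

Let $t_1>0$ be the largest parameter whose type lies in $\mathcal G$. Then $Q(t_1)\le\eta/2$. Since $1/(1-\eta/2)\le1+\eta$, (9) gives
$$tQ(t)\le(1+\eta)\,\theta Q(\theta)\qquad\text{for }t\ge\theta\ge t_1.\tag{12}$$

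Put $w(S)=v(z_1,S)$. Monotonicity, convexity and homogeneity of $v$ give, for all $S$,
$$0\le v(z,S)-\tau w(S)\le\delta+\eta^2p(S),\qquad t_1w(S)\le\delta+\eta^2p(S).\tag{13}$$
We call the single-parameter agent with valuation $\tau w$ the *proxy*. For a price vector $q$, define
$$\Gamma_q(\theta)=\max_S\{\theta w(S)-(1+2\eta)q(S)\}.$$

**Step 2: moving the mechanism to the proxy.** Define the margin of an option $(x,\pi)$ as $\mu=\pi-(1+2\eta)p(x)$. Take the closure of the set consisting of the null option and the mechanism's options with $\mu\ge0$. Offer each of them to the proxy at price $(1+2\eta)p(x)+\mu/(1+\eta)$.

Suppose type $z$ receives an option $(x,\pi)$ with margin $\mu\ge0$, and its proxy chooses an option with original margin $\mu'$. Adding their two incentive constraints and using (13),
$$\frac\eta{1+\eta}(\mu-\mu')\le\delta+\eta^2p(x).$$
Therefore
$$\pi^+\le(1+4\eta)p(x)+2\delta/\eta+\mu'.\tag{14}$$
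This also holds when $\mu<0$, since $\mu'\ge0$.

By Myerson (1981), the proxy's expected payment is at most $\mathbb E[\phi(\tau)w(x')]$, where $x'$ is her chosen lottery. Subtracting $(1+2\eta)\,\mathbb E\,p(x')$ gives
$$\frac{\mathbb E\,\mu'}{1+\eta}\le\mathbb E\,\Gamma_p(\phi(\tau))\le\frac1\beta\,\mathbb E\,\Gamma_P(\phi(\tau)).\tag{15}$$
The second inequality is trivial if $P=p$. In the XOS case it follows from (X), because every finite $P_j$ is at most $p_j$.

**Step 3: virtual surplus is bounded by the proxy's spending.** Fix $P$. The function $\Gamma_P$ is convex and piecewise linear, so
$$\Gamma_P(\theta)=\sum_l\Delta_l(\theta-\theta_l)^+$$
for finitely many $\Delta_l,\theta_l>0$. Away from the breakpoints, a maximizing bundle $T(\theta)$ satisfies
$$w(T(\theta))=\sum_{\theta_l<\theta}\Delta_l,\qquad(1+2\eta)P(T(\theta))=\sum_{\theta_l<\theta}\Delta_l\theta_l.\tag{16}$$

Since $\phi$ is nondecreasing, $\mathbb E(\phi(\tau)-\theta_l)^+=\sup_{t\ge\theta_l}(t-\theta_l)Q(t)$. By (12), this is at most $(1+\eta)\theta_lQ(\theta_l)$ if $\theta_l\ge t_1$. If $\theta_l<t_1$, it is at most $\sup_ttQ(t)\le t_1$, again by (12).

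To sum the terms with $\theta_l<t_1$, let $T$ be a maximizing bundle just below $t_1$. By (13), (16) and $p\le(1+\eta)P$,
$$t_1w(T)\le\delta+\eta^2p(T)\le\delta+\frac{\eta^2(1+\eta)}{1+2\eta}\,t_1w(T)\le\delta+\tfrac23t_1w(T).$$
These terms thus contribute at most $t_1w(T)\le3\delta$. Using (16) for the remaining terms,
$$\mathbb E_\tau\,\Gamma_P(\phi(\tau))\le3\delta+(1+\eta)(1+2\eta)\,\mathbb E_\tau\,P(T(\tau)).\tag{17}$$

**Step 4: returning to the agent.** Let $S$ be a favorite bundle of type $z$ at prices $P$, and let $T=T(\tau)$. Then
$$v(z,S)-P(S)\ge v(z,T)-P(T),$$
$$\tau w(T)-(1+2\eta)P(T)\ge\tau w(S)-(1+2\eta)P(S).$$
Adding these and using (13) gives $2\eta(P(T)-P(S))\le\delta+\eta^2p(S)$. Since $p\le2P$,
$$P(T)\le(1+\eta)P(S)+\delta/(2\eta).\tag{18}$$

Now combine (14), (15), (17) and (18). The coefficient of $X$ is $(1+\eta)^3(1+2\eta)/\beta\le(1+\eta)^5/\beta$. The coefficient of $\delta$ is at most $2/\eta+(2/\beta)(3+3/\eta)\le14/(\beta\eta)$. ∎

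### 3.4 Upper Bounds for General Valuations

Summing (11) over the agents and using (1),
$$\mathrm{OPT}\le(1+4\eta)B(p)+\frac{(1+\eta)^5}\beta\sum_iX_i+\frac{14}{\beta\eta}\sum_i\delta_i.\tag{19}$$
In particular, $\mathrm{OPT}$ is finite. We restrict all prices to be at least a floor $p_0>0$, and use (19) with two choices of parameters.

**Large markets.** Take $\eta\ge(5\epsilon K)^{1/4}$ and $p_0=\eta\,\mathrm{OPT}/K$. By (2),
$$\Pr[u_i(z_i;\eta^2p)>0]\le\Pr[V_i\ge\eta^2p_0]\le\epsilon K/\eta^3<\eta/4.$$
Thus (10) holds for every $\delta_i>0$, and the last term of (19) can be dropped.

**All markets.** Take $\eta=1$ and $p_0=\zeta$, where $\zeta>0$ will tend to zero. Define
$$y_i(p)=\min\{y\ge0:\Pr[u_i(z_i;p)>y]\le1/5\},\qquad\delta_i(p)=y_i(p)+\zeta.$$
Then (10) holds, and $\Pr[u_i(z_i;p)\ge y_i(p)]\ge1/5$. The function $y_i$ is continuous, because $u_i(z;\cdot)$ is $1$-Lipschitz in the $\ell_1$ norm for every $z$.

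*Proof of Theorem 2, part 1.* Given $p$, draw a price for each good $j$ uniformly from $[p_j/(1+\eta),p_j]$. The draws are independent and are made once, before the sale. In the large market case there are no fees. In the other case, each agent $i$ independently faces no fee with probability $1/2$, and otherwise a fee uniform on $[0,\delta_i(p)]$. Fix any tie-breaking rule under which agents enter at fee zero.

Let $Y$ be the expected revenue. Some realization of the prices and fees earns at least $Y$, so it suffices to bound $\mathrm{OPT}$ in terms of $Y$.

The law of the prices and fees is continuous in $p$ in total variation. Hence the expected sales $s_j(p)$ of each good are continuous. Choose $H>p_0$ so large that $s_j(p)<k_j/2$ whenever $p_j=H$. This is possible because a buyer of good $j$ must then have $V_i\ge H/2$.

Apply Brouwer's theorem to the map that sends $p$ to the projection of $(p_j+s_j(p)-k_j/2)_j$ onto $[p_0,H]^m$. At a fixed point, $s_j(p)\le k_j/2$ for all $j$, with equality when $p_j>p_0$. Consequently,
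$$B(p)\le2(1+\eta)Y+Kp_0.\tag{20}$$
Each good sells out with probability at most $1/2$. The prices and stock that agent $i$ sees are independent of her type. They therefore define a vector $P$ to which Proposition 3 applies with $\beta=1/2$.

In a large market, take $\eta=(5\epsilon K)^{1/4}$. Here $\sum_iX_i=Y$, so (19) and (20) give
$$\mathrm{OPT}\le(4+O(\eta))\,Y+O(\eta)\,\mathrm{OPT}.$$
This is the claim, since $\eta$ is small when $C$ is large.

In a general market, $\sum_iX_i\le2Y$, because each agent faces no fee half of the time. It remains to bound the fees. An agent with surplus $u$ at the posted prices pays an expected fee of $\min(u,\delta_i)^2/(4\delta_i)$.

Fix a type with $u_i(z_i;p)\ge y_i$, and scale the numbers in (X) down so that they sum to $y_i$. Each good is in stock with probability at least $1/2$, so $\mathbb E\min(u,\delta_i)\ge y_i/2$ for this type. Such types have probability at least $1/5$. By Jensen's inequality, agent $i$'s expected fee is at least
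$$\frac{y_i^2}{80\,\delta_i}\ge\frac{\delta_i-2\zeta}{80}.$$
Hence $\sum_i\delta_i\le80Y+2n\zeta$. Now (19) and (20) give $\mathrm{OPT}\le O(1)\,\mathrm{APE}+O((n+K)\zeta)$. Let $\zeta\downarrow0$. ∎

*Proof of Theorem 2, part 2 (upper bounds).* For $\xi\in(0,1)$, minimize the convex function
$$\sum_i\mathbb E\big[u_i(z_i;p)-u_i(z_i;0)\big]+(1-\xi)B(p)$$
over $p\ge p_0\mathbf 1$. A minimizer exists, because the $i$th expectation is at least $-\mathbb E\min(V_i,\|p\|_1)=-o(\|p\|_1)$.

The subgradients of $u_i(z;\cdot)$ are the negatives of mixtures of indicator vectors of favorite bundles. For finite convex integrands, subdifferentiation commutes with expectation (Rockafellar and Wets, 1982). The first-order conditions therefore give a tie-breaking rule for each agent with the following property. Ignoring stock limits, the expected demand for good $j$ is at most $(1-\xi)k_j$, with equality when $p_j>p_0$.

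Let $X=\sum_iX_i$ be the corresponding expected spending. Then
$$B(p)\le X/(1-\xi)+Kp_0.\tag{21}$$

By a Chernoff bound, the probability that the demands of the agents before $i$ reach the supply of some good is at most $me^{-\xi^2k/2}$. Outside this event, which is independent of $z_i$, agent $i$ finds every good in stock. This remains true if fees deter some of the earlier agents. In particular,
$$\mathrm{AP}\ge\big(1-me^{-\xi^2k/2}\big)X.$$
We apply (19) with $P=p$ and $\beta=1$.

In a large market, take
$$\xi=\eta=\max\Big\{\sqrt{2\ln(mk)/k},\ (5\epsilon K)^{1/4}\Big\},$$
which is small when $C$ is large. Then $\mathrm{AP}\ge(1-1/k)X$. Inequalities (19) and (21) give $\mathrm{OPT}\le(2+O(\eta))X+O(\eta)\,\mathrm{OPT}$, which proves the claim.

In a general market, take $\xi=1/2$. For $k\ge8\ln(2m)$, each agent finds every good in stock with probability at least $1/2$. Thus $\mathrm{AP}\ge X/2$, and the fees $y_i(p)$ show that $\mathrm{APE}\ge\sum_iy_i(p)/10$. Substitute these bounds and (21) into (19), and let $\zeta\downarrow0$. ∎

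## Appendix A: Missing Proofs

In logarithmic coordinates, part 1 of Proposition 1 is a form of the logistic isoperimetric inequality for product measures (Bobkov and Houdré, 2000). Part 3 adapts the proof of the cross-ratio inequality for log-concave measures (Lovász and Vempala, 2007).

*Proof of Proposition 1, part 1.* Fix an upper set $\mathcal U$. Let $I_{s,t}$ be the indicator of $(sz,tz')\in\mathcal U$. Write $q=\mathbb EI_{1,1}$ and $\Delta=\mathbb EI_{s,s}-q$.

For $s\ge1$ and $y\in[0,1]$, we have $\psi_s(y)-y\ge(1-1/s)\,y(1-y)$. Sections of $\mathcal U$ are upper sets, so conditioning on $z'$ and on $z$ gives, respectively,
$$\mathbb E[I_{s,1}-I_{1,1}]\ge(1-1/s)\,\mathbb E\,\mathrm{Var}(I_{1,1}\mid z'),$$
$$\mathbb E[I_{s,s}-I_{s,1}]\ge(1-1/s)\,\mathbb E\,\mathrm{Var}(I_{s,1}\mid z)\ge(1-1/s)\big(\mathbb E\,\mathrm{Var}(I_{1,1}\mid z)-\Delta\big).$$
The last step uses that $y(1-y)$ is $1$-Lipschitz. Adding the two lines and applying the Efron–Stein inequality,
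$$\Delta\ge(1-1/s)\big(q(1-q)-\Delta\big).$$

The same argument applies to every rescaling of $\mathcal U$. Hence the nondecreasing function $h(a)=\mathbb EI_{e^a,e^a}$ satisfies $h'\ge h(1-h)$ almost everywhere. If $h(0)>0$ and $h(\ln s)<1$, it follows that $\ln\frac h{1-h}$ increases by at least $\ln s$ on $[0,\ln s]$, as required. The other cases are trivial. ∎

*Proof of Proposition 1, part 2.* The set $T^{-1}(\mathcal U)$ is a Borel upper set. If $sz$ belongs to it, then $sT(z)\ge T(sz)\in\mathcal U$, so $sT(z)\in\mathcal U$. ∎

*Proof of Proposition 1, part 3.* By inner regularity, it suffices to consider closed upper sets $\mathcal U$, since the upper set generated by a compact set is closed. By conditioning on growing boxes, we may assume compact support.

First consider a needle $\nu$. Point masses are trivial, so suppose it has a density. Let $A$ be the part of its segment in $\mathcal U$. Let $A'$ be any compact subset of the segment on which $sz\notin\mathcal U$. These sets are disjoint. Call an open subinterval a *gap* if it avoids both sets and has one endpoint in each.

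Fix a gap. Orient the parametrization $z(\cdot)$ so that its endpoints are $\theta<t$, with $z(\theta)\in A'$ and $z(t)\in A$. We cannot have $sz(\theta)\ge z(t)$. So some coordinate, an affine function with intercept $a\ge0$ and slope $b$, satisfies $a+bt>s(a+b\theta)$. This forces $b>0$ and then $t>s\theta$.

Let $l=1-Q(\theta)$ and $r=Q(t)$ be the masses on the two sides of the gap. By (9), $(1-l)(1-r)\ge s\,lr$, which is also trivially true if $r=0$. The gap therefore has mass $1-l-r\ge(s-1)\,lr$.

Distinct gaps are disjoint, and every pair of points from $A$ and $A'$ is separated by some gap. Summing over the gaps,
$$1-\nu(A)-\nu(A')\ge(s-1)\,\nu(A)\,\nu(A').$$
Equivalently, $1-\nu(A')\ge\psi_s(\nu(A))$. Taking the supremum over $A'$ shows that $\nu$ is quasi-regular.

For general $F$, let $\mathcal U_\zeta$ be the open $\zeta$-neighborhood of $\mathcal U$ in the orthant, which is an upper set. Apply Lemma 2 to a continuous $f$ with $\mathbf 1_{\mathcal U}\le f\le\mathbf 1_{\mathcal U_\zeta}$. This writes $F$ as a mixture of needles with $\nu(\mathcal U_\zeta)\ge F(\mathcal U)$. Averaging over them gives $\Pr[sz\in\mathcal U_\zeta]\ge\psi_s(F(\mathcal U))$. Let $\zeta\downarrow0$. ∎

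### A.1 Lower Bounds

For $r>0$, let $\mathcal D_r$ be the distribution with tail $q(y)=r/(r+y)$ for $y\ge0$. It is $(-1)$-concave, every price earns at most $r$ from it, and $q(y/s)=\psi_s(q(y))$. The next lemma lets us build negatively related values from it.

**Lemma 3.** *Let $t\sim\mathcal D_r$ and let $v:(0,\infty)\to\mathbb R^m_+$ satisfy, coordinatewise:*

*(a) $v(t)/t$ is nonincreasing;*

*(b) $v(t')\le v(t)$ whenever $t'\le\min(t,r)$.*

*Then $v(t)$ is quasi-regular.*

*Proof.* Fix an upper set $\mathcal U$ and $s>1$. Let $A_s=\{t:sv(t)\in\mathcal U\}$. We may assume that $A_1$ is nonempty. Put $a=\inf A_1$, so that $\Pr[A_1]\le q(a)$. By (a), $A_s$ contains $[t/s,t]$ for every $t\in A_1$.

If $a<sr$, then (b) gives $A_s\supseteq(a/s,\infty)$. Hence $\Pr[A_s]\ge\psi_s(q(a))\ge\psi_s(\Pr[A_1])$.

If $a\ge sr$, then $q(a)\le1/(1+s)$. The function $\psi_s(y)-y$ is increasing on $[0,1/(1+\sqrt s)]$. Since $A_s$ contains the disjoint sets $A_1$ and $(a/s,a)$,
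$$\Pr[A_s]\ge\Pr[A_1]+\psi_s(q(a))-q(a)\ge\psi_s(\Pr[A_1]).\qquad∎$$

*Proof of Theorem 1, part 4.* Fix integers $J$ and $L$. Let $\eta=(\rho-1)/(J+1)$ and $b_h=1+h\eta$, so that $b_J=\rho-\eta$. For $h\in[J]$, define
$$\lambda_h=\frac\rho{b_{h-1}}-1,\qquad e_h=\frac1{b_{h-1}}-\frac1{b_h},\qquad\omega_h=\lambda_hb_he_h=\frac{\eta(\rho-b_{h-1})}{b_{h-1}^2}.$$
As $J\to\infty$, the sum $\Omega=\sum_h\omega_h$ tends to $\int_1^\rho(\rho-t)t^{-2}\,dt=1$.

Choose $\Lambda\ge1$ with $\omega_h/\Lambda\le\eta\Omega e_h/2$ for all $h$. We then take a scale $W$ large, and finally a population size $N$ large.

**The market.** The goods are the pairs $(\ell,h)$ with level $\ell\in\{0,\dots,L\}$ and $h\in[J]$. Good $(\ell,h)$ has supply
$$\big\lceil(1+\eta)W\Omega e_h/\Lambda^\ell\big\rceil.$$
The supplies exceed $k_0$ for large $W$ and do not depend on $N$.

Each good $(\ell,h)$ with $\ell<L$ has its own population of $N$ agents. Write $\sigma=\Lambda^{\ell+1}$ and $r=W\omega_h/N$, with $N$ large enough that $\rho r<\eta$. An agent in this population draws $t\sim\mathcal D_r$ and has the following values:

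- $t$ for her own good $(\ell,h)$;
- for each good $(\ell+1,g)$, the value $\lambda_gt$ if $t<b_g\sigma$, and $\lambda_gr$ otherwise;
- zero for all other goods.

These values are quasi-regular by Lemma 3. Her bundle value is at most $(1+\sum_g\lambda_g)\,t$. By Corollary 1, the optimal revenue from her alone is at most $(1+\sum_g\lambda_g)\,r$, which tends to zero as $N\to\infty$.

**Anonymous pricing.** Agents outside the population of good $(\ell,h)$ value it at most $\lambda_hb_h\Lambda^\ell$. A higher price therefore earns at most $Nr=W\omega_h$. Any other price earns at most $\lambda_hb_h\Lambda^\ell$ times the supply, which is $(1+\eta)\Omega W\omega_h+O(1)$. Here $O(1)$ is independent of $W$ and $N$. Summing over goods,
$$\mathrm{AP}\le(L+1)\,W\Omega\,\max\{1,(1+\eta)\Omega\}+O(1).$$

**A better mechanism.** Approach the agents one at a time, and stop as soon as any good runs out. Offer each agent her own good at price $b_J\sigma$, or her own good together with one good of the next level at price $\rho\sigma$. Since $1+\lambda_g=\rho/b_{g-1}$ and $\lambda_gr<\eta\sigma$, her choice is as follows.

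- If $t<\sigma$, she buys nothing.
- If $b_{g-1}\sigma<t<b_g\sigma$ for some $g\in[J]$, she buys her own good together with $(\ell+1,g)$.
- If $t>b_J\sigma$, she buys her own good alone.

Thus every agent with $t>\sigma$ who is approached pays at least $(\rho-\eta)\sigma$. Moreover, $N\sigma\Pr[t>\sigma]\to W\omega_h$ as $N\to\infty$.

The expected demand for good $(\ell,h)$ is at most
$$\frac{W\Omega e_h}{\Lambda^\ell}+\frac{W\omega_h}{\Lambda^{\ell+1}}\le\Big(1+\frac\eta2\Big)\frac{W\Omega e_h}{\Lambda^\ell}.$$
By Chebyshev's inequality, the probability that any good runs out tends to zero as $W\to\infty$, uniformly in $N$. Whether an agent is approached is independent of her type. Hence
$$\mathrm{OPT}\ge(1-o(1))\,(\rho-\eta)\,LW\Omega,$$
where the error vanishes as $N\to\infty$ and then $W\to\infty$.

Choose $J$ and $L$ large, and then $W$ large. For all sufficiently large $N$, the market is $\epsilon$-large and $\mathrm{OPT}>\rho'\,\mathrm{AP}$. ∎

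*Proof of tightness in Theorem 2, part 2.* We adapt the one-good example of Jin and Li (2026a) so that all types are $(-1)$-concave. There are $k$ units. A first group has $N$ agents with values from $\mathcal D_{1/N}$. A second group has $N'$ agents with values from $\mathcal D_{1/N}$ conditioned on $[0,1/k]$. Each agent alone yields revenue at most $1/N$.

A price of at most $1/k$ earns at most $1$. A higher price sells only to the first group, and also earns at most $1$. Thus $\mathrm{AP}\le1$.

Now offer the first group a price $y$. As $y\to\infty$, the revenue tends to $1$ while the probability of any sale tends to zero. Then offer the second group a price just below $1/k$. As $N'\to\infty$, all remaining units sell with probability tending to $1$. Hence $\mathrm{OPT}$ is at least $2-o(1)$, and the market is $\epsilon$-large once $N\ge1/\epsilon$ and $N'$ is large. ∎
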